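# How far monotonicity of recurrence fails in the quadrant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Mossel and Weiss showed that pushing a positive recurrent walk on $\mathbb N^2$ towards the origin can make it transient. We determine everything that can happen along a monotone line segment of walks. The transient parameters and the positive recurrent parameters can be any two disjoint $F_\sigma$ sets, and nothing else. Every such pair occurs within $\omega(|z|)/|z|$ of simple random walk, for any $\omega\to\infty$, and this rate is optimal. We also give explicit necessary and sufficient conditions for a maximally homogeneous walk to pass recurrence or positive recurrence to all walks below it, or transience to all walks above it.

## 1. Introduction

A *walk* is a Markov kernel on $\mathbb N^2=\{0,1,\dots\}^2$ whose steps go left, right, up or down. It is *elliptic* if all steps that stay in $\mathbb N^2$ have positive probability, and *uniformly elliptic* if these probabilities are bounded below. Write $q\preceq p$ if, at every site, left and down are each at least as likely under $q$ as under $p$, and right and up are each at most as likely.

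The *level* of $z=(x,y)$ is $n=x+y$. The *interior* is $\{x,y\ge1\}$. Put $\|p-q\|(z)=\max_{z'}|p(z,z')-q(z,z')|$. Simple random walk $S$ moves to a uniformly chosen neighbour in $\mathbb N^2$.

### Previous results

In the 1960s it was asked whether recurrence of $p$ implies recurrence of every $q\preceq p$. The best results I know are those of Li, Mossel and Weiss [LMW].

* Their main theorem gives elliptic walks $q\preceq p$ with $q$ transient and $p$ positive recurrent. The example uses drifts of constant size and an outward drift along one axis.
* They prove that a *weakly inward-homogeneous* walk (defined below) passes recurrence and positive recurrence downwards, and transience upwards. They leave open the comparison of return-time tails, and the use of Lyapunov methods in their comparison scheme.

The type of a single maximally homogeneous walk is classical [Mal, FMM92, FMM95]; see [dCMW] for partially homogeneous walks. Drifts of order $1/n$ are critical for recurrence [Lam] and for angular behaviour [MMW].

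### New results

For elliptic walks $p_0,p_1$, put $p_t=(1-t)p_0+tp_1$ and
$$\mathcal T=\{t\in[0,1]:p_t\text{ is transient}\},\qquad \mathcal P=\{t\in[0,1]:p_t\text{ is positive recurrent}\}.$$
If $p_0\preceq p_1$, then $p_t$ increases with $t$. The main theorem of [LMW] says that $0\in\mathcal T$ and $1\in\mathcal P$ is then possible.

**Theorem 1.** For $T,P\subseteq[0,1]$, there are elliptic walks $p_0\preceq p_1$ with $\mathcal T=T$ and $\mathcal P=P$ if and only if $T$ and $P$ are disjoint $F_\sigma$ sets.

Moreover, let $p_*$ be any uniformly elliptic walk with zero drift in the interior, such as $S$. Let $\omega$ be any positive function with $\omega(n)\to\infty$. Then the walks can be chosen so that:

* all $p_t$ are uniformly elliptic and agree with $p_*$ on both axes;
* the up and down probabilities do not depend on $t$;
* $\|p_t-p_*\|(z)\le\omega(n)/n$ for all $t$ and all $z\ne0$.

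For example, take $T=\{0\}$ and $P=(0,1]$. This gives a transient walk that becomes positive recurrent under every positive fraction of a fixed push to the right. One can also have transience at rational $t$, positive recurrence at $t\in\sqrt2+\mathbb Q$, and null recurrence elsewhere.

The next theorem shows that the hypothesis $\omega\to\infty$ cannot be replaced by a large constant.

**Theorem 2.** For nonempty $I,J\subseteq[0,1]$, the following are equivalent.

1. There are elliptic $p_0\preceq p_1$ with $\|p_i-S\|(z)=O(1/n)$ for $i=0,1$, such that $I\subseteq\mathcal T$ and $J\subseteq\mathcal P$.
2. $\operatorname{dist}(I,J)>0$.

Finally, we make the positive results of [LMW] exact. A walk is *maximally homogeneous* if its step law is constant on the interior and on each positive half-axis. Denote the probabilities of left, right, up and down by $\ell,r,u,d$ in the interior, by $\ell_x,r_x,u_x$ on the $x$-axis, and by $r_y,u_y,d_y$ on the $y$-axis. Weak inward-homogeneity is the further condition
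$$\ell_x/\ell,\ u_x/u\ \ge\ r_x/r\ \ge 1,\qquad d_y/d,\ r_y/r\ \ge\ u_y/u\ \ge1 .$$
Define
$$k_x=\begin{cases}\max\{-1,\frac{r-\ell}{u+d}\},& r\le\ell,\\[2pt] \frac{r-\ell}{d-u},& r>\ell,\ d>u,\\[2pt] +\infty,& r>\ell,\ d\le u.\end{cases}$$
Define $k_y$ in the same way with $(r,\ell)$ and $(u,d)$ exchanged, and put
$$\Gamma_x=r_x-\ell_x+u_xk_x,\qquad \Gamma_y=u_y-d_y+r_yk_y .$$
Let $\tau$ be the return time to the origin.

**Theorem 3.** Let $p$ be elliptic and maximally homogeneous. Let $q$ range over all irreducible walks, homogeneous or not.

(a) Every $q\preceq p$ is recurrent if and only if $\Gamma_x\le0$ and $\Gamma_y\le0$.

(b) Every $q\preceq p$ is positive recurrent if and only if $\Gamma_x<0$, $\Gamma_y<0$ and $(r,u)\ne(\ell,d)$. In that case there are $C,c>0$ such that $\mathbf P_0^q(\tau\ge j)\le C\,\mathbf P_0^p(\tau\ge cj)$ for all $q\preceq p$ and all $j$.

(c) Every $q\succeq p$ is transient if and only if either $r>\ell$ and $\Gamma_x>0$, or $u>d$ and $\Gamma_y>0$.

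Part (b) gives a tail comparison of the form requested in [LMW].

For an example outside the reach of their results, take
$$\ell=d=\tfrac25,\qquad r=u=\tfrac1{10},\qquad (\ell_x,r_x,u_x)=(d_y,u_y,r_y)=(\tfrac1{20},\tfrac7{20},\tfrac{12}{20}).$$
Here $\Gamma_x=\Gamma_y=-3/50$, so (b) applies. However, every weakly inward-homogeneous $p'\succeq p$ has $\ell',d'\le\frac1{20}<r',u'$, and is therefore transient.

### Conventions

The walk is denoted by $(Z_j)$. Its drift is $m(z)=\mathbf E_z[Z_1-z]$, and $LV(z)=\mathbf E_zV(Z_1)-V(z)$. Positive constants $c,C$ may change from line to line.

We use the Foster–Lyapunov criteria [FMM95, §2.2]. Let the walk be irreducible, and suppose that $V>0$ and $LV\le0$ outside a finite set.

* If $V\to\infty$, the walk is recurrent.
* If $V\to0$, the walk is transient.
* If $LV\le-c$ outside a finite set, the walk is positive recurrent.

## 2. Proof of Theorem 1

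For necessity, note that $\mathbf P^{p_t}_0(\tau\le j)$ and $\mathbf E^{p_t}_0[\tau\wedge j]$ are polynomials in $t$. Hence the disjoint sets
$$\mathcal T=\bigcup_{k\ge1}\bigcap_j\{t:\mathbf P^{p_t}_0(\tau\le j)\le1-1/k\},\qquad \mathcal P=\bigcup_{k\ge1}\bigcap_j\{t:\mathbf E^{p_t}_0[\tau\wedge j]\le k\}$$
are $F_\sigma$.

For sufficiency, we attract the walk to a ray whose direction records $t$. We then prescribe the radial drift as a function of direction. Use the parameter $s=(1+t)/3$, and regard $T$ and $P$ as subsets of $[1/3,2/3]$.

### Step 1. Encoding the sets

**Lemma 4.** Let $T,P\subseteq[0,1]$ be disjoint $F_\sigma$ sets. There are Lipschitz functions $f_k:[0,1]\to[-1,1]$, $k\ge0$, such that:

* if $s\in T$, then $f_k(s)=1$ for all large $k$;
* if $s\in P$, then $f_k(s)=-1$ for all large $k$;
* otherwise $f_k(s)$ takes each of the values $1$ and $-1$ infinitely often.

*Proof.* Write $T=\bigcup T_j$ and $P=\bigcup P_j$ as increasing unions of compact sets. Let $\delta_j(s)=\operatorname{dist}(s,T_j)$, with $\delta_j=1$ if $T_j$ is empty. Enumerate the pairs
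$$\big(\{2^{-i-1}\le\delta_j\le2^{-i}\},\ \{2^{-i-2}<\delta_j<2^{-i+1}\}\big),\qquad i,j\ge0,$$
as $(F_k,O_k)_{k\ge0}$. Each $F_k$ is compact and lies in the open set $O_k$.

A point outside $T$ lies in $F_k$ for infinitely many $k$, at least one for each $j$. A point of $T_{j_0}$ lies in $O_k$ for at most $3j_0$ values of $k$. Construct $(F'_k,O'_k)$ from $P$ in the same way.

Choose $f_{2k}$ equal to $-1$ on $P_k\cup F_k$ and to $1$ on $T_k\setminus O_k$. Choose $f_{2k+1}$ equal to $1$ on $T_k\cup F'_k$ and to $-1$ on $P_k\setminus O'_k$. In each case the two sets are compact and disjoint, so a Lipschitz choice exists. The three properties follow. ∎

Let $\Lambda_k\ge1$ be a Lipschitz constant for $f_k$.

### Step 2. Lyapunov functions

Put $\theta=x/n$. Fix a smooth positive function $\nu$ on $[0,1]$ with $\nu(\theta)=1-\theta$ for $\theta\le3/4$. Set
$$N=n\,\nu(\theta),\qquad w=(\partial_yN,-\partial_xN).$$
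The vector field $w$ is bounded. Where $\theta\le3/4$ we have $N=y$ and $w=(1,0)$. Since $\nabla\theta=(y,-x)/n^2$ and $N$ is homogeneous of degree one,
$$w\cdot\nabla N=0,\qquad w\cdot\nabla\theta=\frac{\nu(\theta)}n,\qquad z\cdot\nabla\log N=1,\qquad z\cdot\nabla\theta=0.\tag{1}$$

For $\sigma\in\{1,-1\}$ and $s\in[1/3,2/3]$, define
$$V=V_{s,\sigma}=N^{-2\sigma}\exp\big(H(\theta-s)^2\big),$$
where $H$ is chosen as follows.

Let $2\kappa>0$ be a lower bound for the allowed step probabilities of $p_*$. On either axis, the drift $m_*$ of $p_*$ has normal component at least $2\kappa$, pointing into the quadrant. Also $|\theta-s|\ge1/3$ there. Hence on the axes
$$n\,m_*\cdot\nabla\log V\le C-\tfrac43\kappa H,$$
with $C$ independent of $H$. Fix $H$ so that the right side is at most $-1$.

The function $V$ is smooth and homogeneous of degree $-2\sigma$. Thus $V\asymp n^{-2\sigma}$, uniformly in $s$. By Taylor's theorem there is $C_1$ such that, for every walk, every $s,\sigma$ and every $n\ge2$,
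$$|LV-m\cdot\nabla V|\le C_1V/n^2.\tag{2}$$

### Step 3. The walks

Put $\beta=C_1+1$ and $K_k=\beta\Lambda_k^2/(2H\min\nu)$. Let
$$g_s(\theta)=\begin{cases}s-\theta,&\theta\le3/4,\\-1,&\theta>3/4.\end{cases}$$
Then $g_s(\theta)(\theta-s)\le-(\theta-s)^2$ for all $\theta\in[0,1]$. Define
$$v_{k,s}(z)=\frac1n\Big(K_k\,g_s(\theta)\,w(z)+\beta f_k(\theta)\,\frac zn\Big).$$
We have $|v_{k,s}|\le D_k/n$ for a constant $D_k$ independent of $s$. Choose integers $R_k$ such that
$$R_0\ge\beta+2,\qquad R_{k+1}\ge\exp(R_k^2),\qquad D_k\le\min\{\kappa n,\omega(n)\}\ \text{ for all }n\ge R_k .$$

At interior sites with $R_k\le n<R_{k+1}$, set
$$p_t(z,z\pm e_i)=p_*(z,z\pm e_i)\pm\tfrac12\,v_{k,s}(z)\cdot e_i,\qquad i=1,2,$$
where $e_1,e_2$ are the coordinate vectors. The drift at such a site is $v_{k,s}(z)$. At all other sites set $p_t=p_*$.

Every allowed step has probability at least $\kappa$, and $\|p_t-p_*\|(z)\le\omega(n)/n$. The kernel is affine in $t$. The derivative $\partial_sv_{k,s}$ equals $K_ke_1/n$ when $\theta\le3/4$, and vanishes otherwise. So increasing $t$ only moves probability from left to right. This gives $p_0\preceq p_1$ and all three additional properties in the theorem.

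The key estimate is:
$$\text{if } f_k(s)=\sigma,\quad\text{then}\quad LV_{s,\sigma}\le-V_{s,\sigma}/n^2\quad\text{on }\{R_k\le n<R_{k+1}\}.\tag{3}$$
On the axes, (2) and the choice of $H$ give $n^2LV/V\le C_1-n\le-1$. In the interior, note that
$$\sigma f_k(\theta)\ge1-\Lambda_k|\theta-s|\ge\tfrac12-\tfrac12\Lambda_k^2(\theta-s)^2 .$$
By (1),
$$\begin{aligned}n^2\,v_{k,s}\cdot\nabla\log V&=2HK_k\,\nu(\theta)\,g_s(\theta)(\theta-s)-2\beta\sigma f_k(\theta)\\&\le-\beta\Lambda_k^2(\theta-s)^2-\beta+\beta\Lambda_k^2(\theta-s)^2=-\beta .\end{aligned}$$
Together with (2), this proves (3).

### Step 4. The type of $p_t$

If $s\in T$, then (3) holds with $\sigma=1$ outside a finite set, and $V_{s,1}\to0$. The walk is transient.

If $s\in P$, then (3) with $\sigma=-1$ gives $LV_{s,-1}\le-c$ outside a finite set. The walk is positive recurrent.

Now let $s\notin T\cup P$. Take $k$ with $f_k(s)=-1$. By (3) and optional stopping, a walk started at level $R_k$ reaches level $R_{k+1}$ before level $R_k-1$ with probability at most $CR_k^2/R_{k+1}^2$. From level $R_k-1$, it goes directly to the origin with probability at least $\kappa^{R_k}$.

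Let $\alpha_k$ be the maximum, over starting points at level $R_k$, of the probability of reaching level $R_{k+1}$ before the origin. The strong Markov property gives
$$\alpha_k\le CR_k^2R_{k+1}^{-2}+(1-\kappa^{R_k})\alpha_k .$$
A walk that never returns to the origin almost surely reaches every level. Therefore
$$\mathbf P_0(\tau=\infty)\le\alpha_k\le C\kappa^{-R_k}R_k^2R_{k+1}^{-2}.$$
The right side tends to zero, and there are infinitely many such $k$. So the walk is recurrent.

Next take a large $k$ with $f_k(s)=1$. Since $V_{s,1}\asymp n^{-2}$, optional stopping gives an integer $\lambda$, independent of $k$, with the following property. From level $\lambda R_k$, the walk reaches level $R_{k+1}$ before level $R_k-1$ with probability at least $1/2$. Hence
$$\mathbf E_0\tau\ge\tfrac12\,\kappa^{\lambda R_k}R_{k+1}.$$
The right side tends to infinity, and again there are infinitely many such $k$. So the walk is null recurrent. ∎

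## 3. Proof of Theorem 2

Suppose $\operatorname{dist}(I,J)>0$. Use the construction of Section 2 with $p_*=S$. Take all $f_k$ equal to one Lipschitz function that is $1$ on $(1+I)/3$ and $-1$ on $(1+J)/3$. Then $D_k$ can be taken independent of $k$, so the perturbation is $O(1/n)$. By (3), $I\subseteq\mathcal T$ and $J\subseteq\mathcal P$.

For the converse, let $\mathcal E_t(R)$ be the probability that $p_t$, started at the origin, reaches level $R$ before returning.

**Proposition 5.** If $p_0,p_1$ are elliptic and $\|p_i-S\|(z)=O(1/n)$, there is $C$ such that
$$\Big|\frac{d}{dt}\log\mathcal E_t(R)\Big|\le C\log R\qquad(0\le t\le1,\ R\ge2).$$

If $t\in\mathcal T$, then $\inf_R\mathcal E_t(R)>0$. If $t'\in\mathcal P$, then $\mathcal E_{t'}(R)\le\mathbf E_0^{p_{t'}}[\tau]/R$. The proposition gives $\log R-O(1)\le C|t-t'|\log R$, so $|t-t'|\ge1/C$. Theorem 2 follows.

It remains to prove the proposition. Its hypotheses make the $p_t$ uniformly elliptic with a common constant. All constants below are independent of $t$ and $R$.

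### A crossing estimate

**Lemma 6.** There are $c,\rho_0>0$ with the following property. Let $\rho\ge\rho_0$ be an integer, and start $p_t$ at a level in $[\rho,2\rho)$. Then each of the following is completed within $\rho^2$ steps with probability at least $c$.

(i) Without leaving $\{n\ge\rho/4\}$, the walk reaches level $4\rho$.

(ii) Without leaving $\{\rho/4\le n\le4\rho\}$, the walk makes one crossing between the two axes inside $\{n\le\rho/2\}$, and another inside $\{n\ge3\rho\}$.

*Proof.* First consider $S$. It is obtained from simple random walk on $\mathbb Z^2$ by applying $x\mapsto\max(x,-1-x)$ to each coordinate and deleting the holding steps. This folding changes the $\ell^1$ norm by at most 2.

By Donsker's theorem and the full support of Wiener measure, the rescaled planar walk follows a thin tube around a prescribed curve with probability bounded below. The bound is uniform in the starting point by compactness. For (i), use a radial segment. For (ii), use radial segments and full turns around the $\ell^1$ circles of radii $3\rho/8$ and $7\rho/2$.

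To pass to $p_t$, stop at time $\rho^2$ or on leaving $\{n\ge\rho/4\}$. Before stopping,
$$\sum_{z'}\frac{S(z,z')^2}{p_t(z,z')}=1+\sum_{z'}\frac{(S(z,z')-p_t(z,z'))^2}{p_t(z,z')}\le1+\frac C{\rho^2}.$$
So the likelihood ratio $d\mathbf P^S/d\mathbf P^{p_t}$ of the stopped path has second moment at most $e^C$ under $\mathbf P^{p_t}$. By Cauchy–Schwarz, $\mathbf P^{p_t}(E)\ge e^{-C}\mathbf P^S(E)^2$ for either event $E$. ∎

### Proof of Proposition 5

Fix $t$ and $R$, and write $\mathcal E=\mathcal E_t(R)$. Let $D=\{0<n<R\}$ and $\zeta=\inf\{j\ge1:Z_j\notin D\}$. Let $h$ be $p_t$-harmonic on $D$, with $h(0)=0$ and $h=1$ at level $R$. For $z\in D$, put
$$G(z)=\sum_{j\ge1}\mathbf P_0(Z_j=z,\ j<\zeta),\qquad |\nabla h|(z)=\max_{z'\sim z}|h(z')-h(z)| .$$

Write $\dot p=p_1-p_0$. Differentiating the finite linear system for $h$, and the identity $\mathcal E=(p_th)(0)$, gives
$$\frac{d\mathcal E}{dt}=(\dot ph)(0)+\sum_{z\in D}G(z)(\dot ph)(z).$$
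The rows of $\dot p$ sum to zero and have entries $O(1/n)$. Also $|(\dot ph)(0)|\le C\mathcal E$ by ellipticity. Thus
$$\Big|\frac{d\mathcal E}{dt}\Big|\le C\mathcal E+C\sum_{z\in D}\frac{G(z)|\nabla h|(z)}{n}.\tag{4}$$

Under $\mathbf P_0$, the process $M_j=h(Z_{j\wedge\zeta})$, $j\ge1$, is a martingale with mean $\mathcal E$ and limit in $\{0,1\}$. For convex continuous $\phi\ge0$ with $\phi(0)=0$, it follows that
$$\sum_{z\in D}G(z)\,L(\phi\circ h)(z)\le\mathbf E_0\phi(M_\infty)=\mathcal E\phi(1),\tag{5}$$
and every summand is nonnegative. Taking $\phi(v)=(v-h(z))_+$, and using harmonicity and ellipticity at $z$, gives
$$G(z)|\nabla h|(z)\le C\mathcal E.\tag{6}$$

Let $\rho$ be a power of two with $\rho_0\le\rho<R$, where we take $\rho_0\ge4$. Put $\Sigma=D\cap\{\rho\le n<2\rho\}$ and $G(\Sigma)=\sum_\Sigma G$. We shall prove
$$\sum_{z\in\Sigma}G(z)|\nabla h|(z)\le C\rho\,\mathcal E.\tag{7}$$
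This suffices. Each of the $O(\log R)$ shells then contributes at most $C\mathcal E$ to (4), and (6) handles the boundedly many remaining sites.

Let $a$ and $b$ be the minimum and maximum of $h$ on $\Sigma$ together with its neighbours. We may assume $a<b$. Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''=\mathbf 1_{[a,b]}$. Then $\phi(1)\le b-a$, and $L(\phi\circ h)\ge c|\nabla h|^2$ on $\Sigma$. By (5),
$$\sum_{z\in\Sigma}G(z)|\nabla h|(z)^2\le C\mathcal E\,(b-a).$$
By Cauchy–Schwarz, (7) now follows from
$$(b-a)\,G(\Sigma)\le C\rho^2\mathcal E,\tag{8}$$
which we prove in two cases.

*Case $R\le4\rho$.* Lemma 6(i) and the Markov property give
$$c\,G(\Sigma)\le\sum_{j\ge1}\mathbf P_0(j<\zeta\le j+\rho^2,\ M_\infty=1)\le\rho^2\mathcal E .$$
Since $b-a\le1$, this proves (8).

*Case $R>4\rho$.* Consider the points where the values $b$ and $a$ are attained. By the maximum principle, the first is joined to level $R$ by a lattice path in $\{h\ge b\}$. Likewise, the second is joined to the origin by a lattice path in $\{h\le a\}$.

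By planarity, the outer crossing in Lemma 6(ii) meets the first path, and the inner crossing meets the second. So from any $z\in\Sigma$, with probability at least $c$, the walk visits both $\{h\ge b\}$ and $\{h\le a\}$ within $\rho^2$ steps and before $\zeta$.

Put
$$\psi(v)=\phi(v)-\phi(h(z))-\phi'(h(z))(v-h(z)).$$
Under $\mathbf P_z$, the process $\psi(M_j)$ is a nonnegative submartingale. On the event just described, it reaches $(b-a)^2/8$ by time $\rho^2$. Doob's maximal inequality yields
$$\mathbf E_z\phi(M_{\rho^2})-\phi(h(z))=\mathbf E_z\psi(M_{\rho^2})\ge c(b-a)^2\qquad(z\in\Sigma).$$
For other starting points in $D$, the left side is nonnegative. Summing over time and telescoping,
$$c(b-a)^2G(\Sigma)\le\sum_{j\ge1}\mathbf E_0\big[\phi(M_{j+\rho^2})-\phi(M_j)\big]\le\rho^2\mathcal E\phi(1)\le\rho^2\mathcal E(b-a).$$
This proves (8). ∎

## 4. Proof of Theorem 3

We use almost linear Lyapunov functions, an idea of Malyshev [Mal]. A related condition for diffusions, that a variable drift stay in a fixed cone, appears in [ABD]. For a linear form $A$, note that $LA=A(m)$.

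### 4.1 Two lemmas

**Lemma 7.** Let $A=x+ay$ and $B=y+bx$, where $\min(a,b)\le0$ and $ab<1$. Let $c_0>0$ and $\delta\ge0$. Suppose that an irreducible walk satisfies:

* all allowed left and down steps have probability at least $c_0$;
* in the interior, $LA\le0$, $LB\le0$ and $|m|\ge c_0$;
* $LA\le-\delta$ on the positive $x$-axis, and $LB\le-\delta$ on the positive $y$-axis.

Then the walk is recurrent. If $\delta>0$, then $\mathbf P_0(\tau\ge j)\le Ce^{-cj}$, with constants depending only on $a,b,c_0,\delta$.

*Proof.* By symmetry assume $b\le0$. Replace $B$ by $\lambda B$, where $\lambda>\max(a,1)$. Then $A-B\ge cn$ on the $x$-axis, and $B-A\ge cn$ on the $y$-axis. The assumptions on $a,b$ give $\max(A,B)\ge cn$ on the whole quadrant. The forms are linearly independent, so $LA+LB\le-c$ in the interior.

For $0<\eta\le1$, put
$$V=\eta^{-1}\log(e^{\eta A}+e^{\eta B}),\qquad \alpha=\frac{e^{\eta A}}{e^{\eta A}+e^{\eta B}} .$$
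The Hessian of $V$ is $\eta\alpha(1-\alpha)(\nabla A-\nabla B)^{\otimes2}$. The factor $\alpha(1-\alpha)$ changes by a bounded ratio along a step. Thus
$$LV\le\alpha LA+(1-\alpha)LB+C\eta\,\alpha(1-\alpha),$$
with $C$ independent of $\eta$. In the interior this is at most $\alpha(1-\alpha)(LA+LB+C\eta)$. Fix $\eta$ small enough to make it nonpositive. On the axes we get $LV\le-\delta+Ce^{-cn}$.

By Jensen's inequality, $L\log V\le0$ in the interior. Far out on an axis, the step towards the origin changes $V$ by at least $1/2$. Use $V\asymp n$ and $\log(1+v)\le v-v^2/4$ for $|v|\le1/2$. On the axes this gives, for large $n$,
$$L\log V\le Ce^{-cn}-c/n^2\le0 .$$
So the walk is recurrent.

Suppose $\delta>0$. For small $\varepsilon>0$, the function $U=V+\varepsilon(A+B)$ is nonnegative and Lipschitz. It satisfies $LU\le-c$ outside some set $F=\{n\le n_0\}$ with $n_0\ge2$. For small $\gamma>0$ we then have $Le^{\gamma U}\le-ce^{\gamma U}$ outside $F$. Hence the gaps between successive visits to $F$ have a uniformly bounded conditional exponential moment.

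From any point of $F$, the walk visits the origin in the next $n_0$ steps with probability at least $c_0^{n_0}$. So, for fixed $\varepsilon'>0$, the probability of making $\lfloor\varepsilon' j\rfloor$ visits to $F$ before $\tau$ is exponentially small in $j$. For small $\varepsilon'$, Chernoff's bound shows that the probability that these visits take time at least $j$ is also exponentially small. ∎

The next lemma is part of Malyshev's classification [Mal, FMM95]. We include a proof for completeness.

**Lemma 8.** Consider an elliptic maximally homogeneous walk with $d>u$. Put $k=(r-\ell)/(d-u)$ and $\Delta=r_x-\ell_x+ku_x$. If $\Delta>0$, the walk is transient. If $\Delta=0$ and $r>\ell$, it is not positive recurrent.

*Proof.* The form $A=x+ky$ satisfies $LA=\Delta\mathbf 1_{\{y=0\}}$ on $\{x\ge1\}$.

Suppose $\Delta>0$. Extend the step laws from $\{x\ge1\}$ to $\mathbb Z\times\mathbb N$ by horizontal translation. The height is then a positive recurrent Markov chain. By the ergodic theorem and the martingale law of large numbers, the horizontal speed is positive. Started far enough to the right, the walk therefore has positive probability of never meeting $\{x=0\}$.

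Suppose $\Delta=0$ and $r>\ell$, so that $k>0$. For small $\eta>0$, we have $Le^{\eta(y-x)}\le0$ in the interior, and $Le^{\eta(y-x)}\le Ce^{-\eta A}$ on the $x$-axis. Strict convexity gives $Le^{-\eta A}\ge ce^{-\eta A}$ on $\{x\ge1\}$. Hence, for large $K$, the nonnegative function
$$e^{\eta(y-x)}+K(1-e^{-\eta A})$$
is superharmonic on $\{x\ge1\}$.

Start at $(x_0,0)$, and let $\zeta$ be the hitting time of $\{x=0\}$. If $\mathbf E\zeta<\infty$, optional stopping gives both $x_0=k\,\mathbf Ey_\zeta$ and $\mathbf Ee^{\eta y_\zeta}\le1+K$. These are incompatible for large $x_0$. ∎

### 4.2 Sufficiency in (a) and (b)

Assume $\Gamma_x,\Gamma_y\le0$, so that $k_x$ and $k_y$ are finite. Let $q\preceq p$.

**Nonzero interior drift.** Put $A=x+k_xy$ and $B=y+k_yx$. Since $k_x\ge-1$, the only inward transfer of probability that can increase $LA$ is from up to down, and only when $k_x<0$. In the interior, therefore,
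$$L_qA\le r-\ell+k_x(u-d)+2u\max(-k_x,0)=r-\ell+u|k_x|-dk_x\le0,$$
by the definition of $k_x$. On the $x$-axis there is no down step, so $L_qA\le\Gamma_x$. The symmetric statements hold for $B$.

Finiteness of $k_x$ and $k_y$ forces the nonzero vector $(r-\ell,u-d)$ to have a negative coordinate. The drift of $q$ is coordinatewise no larger, so it is bounded away from zero in the interior.

If $k_x>0$, then $k_y<0$, and vice versa. Otherwise both lie in $[-1,0]$. They cannot both equal $-1$, because $\ell-r\ge u+d$ and $d-u\ge\ell+r$ are incompatible. Thus $\min(k_x,k_y)\le0$ and $k_xk_y<1$.

Lemma 7 now applies with $\delta=-\max(\Gamma_x,\Gamma_y)$, uniformly in $q$. It gives recurrence, and uniform exponential tails when $\delta>0$. Walking straight to the right shows that $\mathbf P^p_0(\tau\ge j)\ge c^j$. This yields the tail comparison in (b).

**Zero interior drift.** Here $k_x=k_y=0$, so $r_x\le\ell_x$ and $u_y\le d_y$. Put
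$$Q=\frac{(x-\frac12)^2}r+\frac{(y-\frac12)^2}u\ge2,\qquad W=\sqrt{\log Q}.$$
On $\mathbb N^2$, the function $W$ is nondecreasing in each coordinate. Hence $L_qW\le L_pW$.

The operator $r\partial_x^2+u\partial_y^2$ annihilates $\log Q$. In the interior, Taylor's theorem gives
$$L_pW=-Q^{-1}(\log Q)^{-3/2}+O(n^{-3}),$$
which is negative for large $n$.

On the $x$-axis an up step does not change $W$, and $x\mapsto W(x,0)$ is eventually increasing and concave. Since $r_x\le\ell_x$, we get $L_pW\le0$ there for large $x$. The $y$-axis is symmetric. So $q$ is recurrent.

### 4.3 Sufficiency in (c)

By symmetry, suppose $r>\ell$ and $\Gamma_x>0$. Choose $k>0$ slightly below $k_x$, or large if $k_x=\infty$. Then $A=x+ky$ has positive $p$-drift in the interior and on the $x$-axis.

Choose a small $k'\in(0,k)$ and some $\lambda\in(1,k/k')$. Then $B=\lambda(x+k'y)$ has positive $p$-drift in the interior and on the $y$-axis. These drifts can only increase under $q\succeq p$.

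For small $\eta>0$ it follows that
$$L_qe^{-\eta A}\le-ce^{-\eta A}\ \text{ on }\{x\ge1\},\qquad L_qe^{-\eta B}\le-ce^{-\eta B}\ \text{ on }\{y\ge1\}.$$
Along the $x$-axis $e^{-\eta B}=o(e^{-\eta A})$, and along the $y$-axis $e^{-\eta A}=o(e^{-\eta B})$. So $e^{-\eta A}+e^{-\eta B}$ is $q$-superharmonic outside a finite set. It tends to zero, so $q$ is transient.

### 4.4 Necessity

We use one device throughout. Given a walk $q_0$ comparable with $p$, and a function $\varepsilon:\mathbb N^2\to(0,1)$, define
$$q_\varepsilon(z,\cdot)=(1-\varepsilon(z))\,q_0(z,\cdot)+\varepsilon(z)\,p(z,\cdot).$$
This walk is elliptic and lies on the same side of $p$ as $q_0$. Run it by tossing a coin before each step, and call a step *exceptional* if the coin selects $p$. Until its first exceptional step, it follows $q_0$.

**Parts (a) and (b).** We first show that $\Gamma_x>0$ gives a transient $q\preceq p$, and that $\Gamma_x=0$ gives a $q\preceq p$ that is not positive recurrent. The same then holds for $\Gamma_y$ by symmetry.

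If $r>\ell$, take $q=p$. Use §4.3 when $\Gamma_x>0$, and Lemma 8 when $\Gamma_x=0$.

Suppose $r\le\ell$. Define $q_0\preceq p$ by moving all interior up probability to down. If $\ell-r>u+d$, also move all up probability on the positive $x$-axis to left.

For constant $\varepsilon\downarrow0$, the quantity $\Delta$ of Lemma 8 for $q_\varepsilon$ tends to $\Gamma_x$. So if $\Gamma_x>0$, some $q_\varepsilon$ is transient.

If $\Gamma_x=0$, start at $(1,0)$. Under $q_0$, the form $A=x+k_xy$ is a martingale until the walk hits $\{x=0\}$, where $A\le0$. (When $\ell-r>u+d$, the walk stays on the $x$-axis until that time.) Let $G_0(z)$ be the expected number of visits to $z$ before that time. It is finite, because left steps have positive probability. Choose $\varepsilon$ so that
$$\sum_zG_0(z)\,\varepsilon(z)\,|A(z)|<1 .$$

Under $q_\varepsilon$, let $\zeta$ be the first time at which the walk is in $\{x=0\}$ or is about to make an exceptional step. If $\mathbf E\zeta<\infty$, optional stopping gives
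$$1=\mathbf EA(Z_\zeta)\le\sum_zG_0(z)\,\varepsilon(z)\,|A(z)|<1 .$$
So $\mathbf E\zeta=\infty$, and $q_\varepsilon$ is not positive recurrent.

For (b) it remains to exclude zero interior drift. Run $p$ in continuous time at rate one from $(1,1)$. Until it meets an axis, its coordinates are independent symmetric walks. Each avoids zero up to time $t\ge1$ with probability at least $ct^{-1/2}$. So the hitting time of the axes has infinite mean, and $p$ is not positive recurrent.

**Part (c).** Suppose the condition fails. If $r>\ell$, then $\Gamma_x\le0$, and hence $d>u$. Lemma 7 applies to $p$ itself, with $a=k_x$, with $b$ sufficiently negative, and with $\delta=0$. So $p$ is recurrent. The case $u>d$ is symmetric.

There remains the case $r\le\ell$ and $u\le d$. Define $q_0\succeq p$ as follows. At interior sites with $y=1$, move all down probability to up. At interior sites with $x=1$, move all left probability to right.

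From any starting point, $q_0$ almost surely enters the interior and stays there. On that shifted quadrant it is elliptic and maximally homogeneous. Its two parameters $\Gamma$ are
$$r-\ell+(u+d)k_x\le0\qquad\text{and}\qquad u-d+(r+\ell)k_y\le0 .$$
By part (a), $q_0$ almost surely hits $(1,1)$ from every starting point.

Let $G_1(z)$ be the expected number of visits to $z$ before hitting $(1,1)$, for $q_0$ started at $z$. It is finite, and it bounds the same expectation from every other starting point. Choose $\varepsilon$ with $\sum_zG_1(z)\varepsilon(z)\le1/2$.

From every starting point, $q_\varepsilon$ then hits $(1,1)$ before any exceptional step with probability at least $1/2$. By Lévy's zero–one law, it visits $(1,1)$ infinitely often almost surely. So $q_\varepsilon\succeq p$ is recurrent. ∎
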